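\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{cor}[Lemma]{Corollary}
\newtheorem{prop}[Lemma]{Proposition}
\newtheorem{conj}[Lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}
\newtheorem{eg}[Lemma]{Example}

\title{The separating variety for rigid reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group acting linearly on a vector space $V$ of dimension $d$ over an algebraically closed field of characteristic $p>0$. At least $d$ invariants are needed to separate the orbits, and a separating set with exactly $d$ elements is called polynomial. Dufresne and Jeffries proved that a polynomial separating set can exist only if $G$ is a rigid reflection group, meaning that all its isotropy subgroups are generated by reflections. They conjectured the converse.

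We disprove this conjecture for every $p$. The obstruction lies in the poset describing how the components of the separating variety meet: a small separating set restricts the relations of $G$ as well as its generators. For each even $d\geq 6$ we construct an elementary abelian rigid reflection group whose smallest separating set has between $3d/2-2$ and $3d/2$ elements. In characteristic two there is a counterexample of order $16$ in dimension five.

We also find a replacement for the conjecture when $G$ is abelian. Such a group has a polynomial separating set, after trivial summands are added to $V$, if and only if it is generated by reflections and certain explicit complexes of $\Fp$-vector spaces are exact in low degrees. The original conjecture holds for abelian groups whose fixed space has codimension at most two.
\end{abstract}

\maketitle

\section{Background}

\subsection{Separating invariants}

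Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$, $V$ is a $\kk$-vector space of dimension $d$, and $G\leq\GL(V)$ is a finite group. A subset of $\kk[V]^G$ is a {\it separating set} if any two distinct orbits are distinguished by one of its elements. A separating set of size $s$ is thus the same thing as an injective morphism $V/G\to\kk^s$. We write $\gamma(G,V)$ for the least size of a separating set. It is known that
\[ d\leq\gamma(G,V)\leq 2d+1, \]
see \cite[Section~1]{DJ}. A separating set of size $d$ generates a polynomial ring, and is called a {\it polynomial separating set}.

Lower bounds for $\gamma(G,V)$ come from Kemper's {\it separating variety} \cite{Kemper}, which for a finite group is
\[ \cS_{G,V}=\{(v,gv): v\in V,\ g\in G\}\subseteq V^2. \]
If $f_1,\ldots,f_s$ is a separating set, then $\cS_{G,V}$ is defined by the $s$ equations $f_i(v)=f_i(w)$. One therefore looks for geometric features of $\cS_{G,V}$ which a variety with so few equations cannot have.

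Elmer \cite{Elmer} carries this out for simultaneous conjugation of matrices. He divides the separating variety into pieces indexed by a combinatorial poset, reads off from the poset that some components are small, and excludes polynomial separating sets by Krull's height theorem. We follow the same plan for a different problem. When $G$ is finite all components have dimension $d$, so the obstruction has to be sought in the topology of the poset. This form of the method is due to Dufresne and Jeffries \cite{DJ}, whose main theorem uses connectedness. We shall use higher homology, and also the fibre powers of the quotient map.

\subsection{Reflection groups}

An element of $\GL(V)$ of finite order is a {\it reflection} if its fixed space is a hyperplane. A reflection is either diagonalisable, of order prime to $p$, or a {\it transvection}, of order $p$. An {\it isotropy subgroup} of $G$ is the pointwise stabiliser of a subspace of $V$, or equivalently the stabiliser of a vector. Both $G$ and the trivial group are isotropy subgroups. The {\it rank} of a subgroup $H$ is $\rk H=\codim V^H$.

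\begin{Def}
$G$ is a {\it rigid reflection group} if each of its isotropy subgroups is generated by reflections.
\end{Def}

If $p\nmid|G|$, the theorem of Chevalley, Shephard and Todd says that $\kk[V]^G$ is a polynomial ring exactly when $G$ is generated by reflections. For arbitrary $G$, Serre showed that polynomial invariants force $G$ to be a rigid reflection group, but the converse is false. Kemper and Malle \cite{KM} determined the irreducible groups with polynomial invariants, in terms of the stabilisers of nonzero vectors. See \cite{Chen} for recent work on the reducible case.

Separating sets appear to behave better. Dufresne \cite{Dufresne} proved that a group with a polynomial separating set is generated by reflections, and gave an example with such a set whose invariant ring is not polynomial. Her theorem was strengthened as follows (see \cite{Reimers} for non-linear actions).

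\begin{prop}[Dufresne--Jeffries \cite{DJ}]\label{DJthm}
If $\gamma(G,V)\leq d+e$, then every isotropy subgroup of $G$ is generated by elements whose fixed spaces have codimension at most $e+1$. In particular, if $\gamma(G,V)=d$ then $G$ is a rigid reflection group.
\end{prop}

This led them to propose a Chevalley--Shephard--Todd theorem for separating sets, valid in all characteristics. We quote \cite{DJ} with the numbering of the arXiv version.

\begin{conj}[{\cite[Conjecture~4.5]{DJ}}]\label{conj}
$G$ has a polynomial separating set if and only if $G$ is a rigid reflection group.
\end{conj}

To our knowledge the conjecture has remained open, and no rigid reflection group was known to require more than $d$ separating invariants.

\subsection{Abelian groups}

Let $X$ and $Y$ be vector spaces and let $G$ be a finite subgroup of the additive group $\Hom(X,Y)$. Then $G$ acts on $V=X\oplus Y$ by
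\[ g\cdot(x,y)=(x,y+gx). \]
We call such a group a {\it block group} and write it additively. It is an $\Fp$-vector space, and its reflections are its elements of rank one as linear maps. The following standard reduction (compare \cite{Broer}) shows that block groups account for all abelian reflection groups.

\begin{Lemma}\label{reduction}
Let $G$ be abelian and generated by reflections, with Sylow $p$-subgroup $P$. Then $P$ is a block group with $Y=V^P$, it is generated by transvections, and $V/G\cong V/P$.
\end{Lemma}

\begin{proof}
We have $G=P\times D$, where $P$ is generated by transvections and $D$ by diagonalisable reflections. Write $V=V^D\oplus V'$, where $V'$ is spanned by the images of $s-1$ for the reflections $s\in D$. These images are $P$-stable lines, so $P$ acts trivially on $V'$. Since $p\nmid|D|$ we have $V'/D\cong V'$, and so
\[ V/G\cong V^D/P\times V'/D\cong V/P. \]

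Suppose that the transvections $1+u\otimes\ell$ and $1+u'\otimes\ell'$ commute, where $\ell(u)=\ell'(u')=0$. Then $\ell(u')\,u\otimes\ell'=\ell'(u)\,u'\otimes\ell$. If $\ell(u')\neq0$, this makes $u'$ a multiple of $u$, which is absurd. So $\ell(u')=0$. It follows that $g-1$ maps $V$ into $V^P$ for every $g\in P$, and we may take for $X$ any complement to $V^P$.
\end{proof}

Let $H$ be an isotropy subgroup of a block group. Consider the complex
\begin{equation}\label{complex}
\cdots\longrightarrow\bigoplus_{H>H_1>H_2}H_2\longrightarrow\bigoplus_{H>H_1}H_1\longrightarrow H\longrightarrow0,
\end{equation}
where $H$ is in degree zero and the sums run over strictly decreasing chains of isotropy subgroups. The differential is $\sum_{i=1}^a(-1)^i\partial_i$ in degree $a$. Here $\partial_i$ includes the summand indexed by $H>H_1>\cdots>H_a$ into the summand indexed by the same chain with $H_i$ deleted.

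\begin{Def}
A block group is {\it formal} if, for every isotropy subgroup $H$, the complex \eqref{complex} is exact in all degrees $a\leq\rk H-2$.
\end{Def}

The conditions in degree zero say precisely that $G$ is a rigid reflection group. Those in degree one concern relations, those in degree two relations among relations, and so on. We borrow the name from the analogous conditions on hyperplane arrangements studied by Brandt and Terao \cite{BT}.

\subsection{Main results}

Our first result is that Conjecture \ref{conj} is false in every positive characteristic, and by a wide margin. In what follows $G$ acts trivially on $\kk^n$.

\begin{Theorem}\label{main}
Let $r\geq3$ and $d=2r$. If $p=2$ we also allow $d=2r-1$. Then there is a block group $G\leq\GL(V)$ of rank $r$ and order $p^{d-1}$, with $\dim V=d$, such that:
\begin{enumerate}
\item[(a)] $G$ is a rigid reflection group, and every proper isotropy subgroup of $G$ has a polynomial ring of invariants;
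\item[(b)] $r-2\leq\gamma(G,V\oplus\kk^n)-(d+n)\leq r$ for all $n\geq0$.
\end{enumerate}
\end{Theorem}

\begin{cor}
Conjecture \ref{conj} fails in every dimension $d\geq6$, and also in dimension five if $p=2$. For each $d\geq6$ some rigid reflection group in dimension $d$ requires at least $\lfloor 3d/2\rfloor-2$ separating invariants.
\end{cor}

\begin{proof}
Take $r=\lfloor d/2\rfloor$ in Theorem \ref{main}, adding one trivial summand if $d$ is odd. For $p=2$ and $d=5$ take $r=3$.
\end{proof}

The lower bound is an instance of a general fact. Proposition \ref{DJthm} says that a group with a small separating set has generators of small rank. The next result, which holds for all finite $G$, is a companion statement about relations.

\begin{Theorem}\label{relations}
Suppose $\gamma(G,V)\leq d+e$. For each isotropy subgroup $H$ of rank at most $e+2$ let $\chi_H:H\to(\kk,+)$ be a homomorphism, and assume that $\chi_H|_J=\chi_J$ whenever $J\leq H$. Then there is a homomorphism $G\to(\kk,+)$ which extends every $\chi_H$.
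\end{Theorem}

For abelian groups we can identify all the obstructions, provided that trivial summands may be added. Note that adding them changes neither the isotropy subgroups nor their ranks.

\begin{Theorem}\label{stable}
Let $G$ be abelian, with Sylow $p$-subgroup $P$. Then the following are equivalent:
\begin{enumerate}
\item $\kk[V\oplus\kk^n]^G$ contains a polynomial separating set for some $n\geq0$;
\item $G$ is generated by reflections and $P$ is formal.
\end{enumerate}
\end{Theorem}

Finally, the bound $r\geq3$ in Theorem \ref{main} is best possible, and so is the dimension five among abelian groups.

\begin{Theorem}\label{ranktwo}
Let $G$ be abelian and generated by reflections, with Sylow $p$-subgroup $P$. If $\rk P\leq2$ or $\dim V^P\leq1$, then $\gamma(G,V)=d$. In particular Conjecture \ref{conj} holds for abelian groups when $d\leq4$.
\end{Theorem}

\begin{rem}
We do not know whether one can always take $n=0$ in Theorem \ref{stable}, and we do not characterise the non-abelian groups with a polynomial separating set.
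\end{rem}

\subsection{Organisation of paper}

In Section 2 we decompose the separating variety and its fibre powers, and prove Theorem \ref{relations}. Section 3 contains the counterexamples of Theorem \ref{main}. In Section 4 we study the poset of flats of a block group and show that formality is necessary in Theorem \ref{stable}. Sufficiency is proved in Section 5, and Theorem \ref{ranktwo} in Section 6.

\section{Decomposing the separating variety}

In this section $G$ is any finite subgroup of $\GL(V)$. For $j\geq1$ we put
\[ \cS_j=\{(v,g_1v,\ldots,g_jv): v\in V,\ g_1,\ldots,g_j\in G\}\subseteq V^{j+1}, \]
so that $\cS_1=\cS_{G,V}$. This is a union of linear subspaces
\[ L_g=\{(v,g_1v,\ldots,g_jv):v\in V\},\qquad g=(g_1,\ldots,g_j)\in G^j. \]
For $j=1$ the following description of their intersections appears in \cite[Section~2]{DJ}.

\begin{Lemma}\label{cosets}
The intersections of components of $\cS_j$ are in inclusion-reversing bijection with the cosets $gH^j\subseteq G^j$, where $H$ runs over the isotropy subgroups. The intersection corresponding to $gH^j$ has codimension $jd+\rk H$ in $V^{j+1}$.
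\end{Lemma}

\begin{proof}
The intersection of $L_g$ with some further components $L_{g'}$ is $\{(v,g_1v,\ldots,g_jv):v\in U\}$, where $U$ is the common fixed space of all the elements $g_i^{-1}g_i'$. If $H$ is the pointwise stabiliser of $U$, then $U=V^H$, and the components containing this intersection are those indexed by $gH^j$. Conversely, if $H$ is an isotropy subgroup, the components indexed by $gH^j$ intersect in the subspace above with $U=V^H$.
\end{proof}

For an isotropy subgroup $H$, let $\cC_j(H)$ be the set of all cosets $hJ^j$, where $h\in H^j$ and $J$ is an isotropy subgroup properly contained in $H$. We order $\cC_j(H)$ by inclusion. The homology of a poset means that of its simplicial complex of chains, and the empty poset has nonzero reduced homology in degree $-1$ only.

We use the following consequence of a formula of \`Alvarez Montaner, Garc\'ia L\'opez and Zarzuela. It is valid in any characteristic.

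\begin{prop}[{\cite[Corollary~1.3]{AGZ}, see also \cite[Theorem~3.3]{DJ}}]\label{AGZ}
Let $I$ be the ideal of a finite union of linear subspaces of a vector space $T$. Let $\mathcal P$ be the poset of intersections of its components, ordered by inclusion. Then the local cohomology module $H^q_I(\kk[T])$ is nonzero if and only if
\[ \widetilde H_{\codim L-q-1}(\mathcal P_{>L};\kk)\neq0 \]
for some $L\in\mathcal P$.
\end{prop}

\begin{cor}\label{vanishing}
Suppose $\gamma(G,V)\leq d+e$, and let $H$ be an isotropy subgroup. Then $\widetilde H_b(\cC_j(H);\kk)=0$ for all $b<\rk H-je-1$.
\end{cor}

\begin{proof}
A separating set $f_1,\ldots,f_{d+e}$ gives $j(d+e)$ equations $f_i(v_0)=f_i(v_s)$, $1\leq s\leq j$, whose zero set is $\cS_j$. Local cohomology with support in $\cS_j$ can be computed from the \v Cech complex on these equations, so it vanishes in degrees $q>j(d+e)$. Apply Proposition \ref{AGZ} to the intersection $L$ corresponding to $H^j$, with $q=jd+\rk H-b-1$. By Lemma \ref{cosets}, $\mathcal P_{>L}$ is the opposite of $\cC_j(H)$.
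\end{proof}

Theorem \ref{relations} rests on the usual link between coset posets and amalgams, in the following form.

\begin{Lemma}\label{extension}
Let $H$ be a nontrivial isotropy subgroup with $\widetilde H_0(\cC_1(H);\kk)=\widetilde H_1(\cC_1(H);\kk)=0$. Suppose we are given homomorphisms $\chi_J:J\to\kk$ for all isotropy subgroups $J<H$, compatible with restriction. Then they have a common extension to a homomorphism $H\to\kk$.
\end{Lemma}

\begin{proof}
Let $H_0$ be the subgroup generated by the isotropy subgroups $J<H$. Each element of $\cC_1(H)$ lies in a single coset of $H_0$. As $\cC_1(H)$ is connected, $H_0=H$.

Choose an element $t(C)\in C$ for each $C\in\cC_1(H)$. If $C\subseteq C'$ and $C'$ is a coset of $J'$, put
\[ c(C,C')=\chi_{J'}\big(t(C')^{-1}t(C)\big). \]
Compatibility gives $c(C,C'')=c(C,C')+c(C',C'')$ for $C\subseteq C'\subseteq C''$, so $c$ is a $1$-cocycle. By hypothesis there is a function $b$ with $c(C,C')=b(C)-b(C')$.

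The singletons belong to $\cC_1(H)$, so we may define $\chi(h)=b(\{h\})-b(\{1\})$. For $h\in H$ and $g\in J<H$ we get
\[ \chi(hg)-\chi(h)=c(\{hg\},hJ)-c(\{h\},hJ)=\chi_J(g). \]
Taking $h=1$ shows that $\chi$ extends $\chi_J$. Since the subgroups $J$ generate $H$, the same formula shows that $\chi$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}]
We define $\chi_H$ for all isotropy subgroups $H$, compatibly with restriction, by induction on the rank. If $\rk H\geq e+3$, then $\cC_1(H)$ has no reduced homology in degrees $0$ and $1$ by Corollary \ref{vanishing}. The isotropy subgroups $J<H$ have smaller rank, so Lemma \ref{extension} supplies $\chi_H$. In the end we obtain $\chi_G$.
\end{proof}

\section{Examples: rigid groups with no small separating set}

\subsection{Additive invariants}

Let $G\leq\Hom(X,Y)$ be a block group and set
\[ \Gamma_G=\{(x,gx):x\in X,\ g\in G\}\subseteq X\oplus Y. \]
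We call a function $f$ on $X\oplus Y$ {\it additive} if $f(x,y+y')=f(x,y)+f(x,y')$ identically.

\begin{Lemma}\label{additive}
Let $f_1,\ldots,f_s$ be additive polynomials whose common zero set is $\Gamma_G$. Together with a basis of $X^*$, they form a separating set.
\end{Lemma}

\begin{proof}
We have $f_i(x,y)=f_i(x,y')$ for all $i$ if and only if $(x,y-y')\in\Gamma_G$. This holds exactly when $(x,y)$ and $(x,y')$ lie in the same orbit.
\end{proof}

For $\lambda\in Y^*$ define $\nu_\lambda(x,y)=\prod_{g\in G}\lambda(y-gx)$. The forms $\lambda\circ g$ run through a finite subgroup of $X^*$, and the number of times each occurs is the same power of $p$. A polynomial whose roots form a finite additive group involves only $p$-power exponents. Hence
\begin{equation}\label{norm}
\nu_\lambda(x,y)=\sum_{i\geq0}a_i(x)\lambda(y)^{p^i},\qquad a_i\in\kk[X],
\end{equation}
and $\nu_\lambda$ is additive.

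\begin{Lemma}\label{upper}
The common zero set of the $\nu_\lambda$ is $\Gamma_G$, and $\gamma(G,V)\leq d+\dim X$.
\end{Lemma}

\begin{proof}
Each $\nu_\lambda$ vanishes on $\Gamma_G$. If $(x,y)\notin\Gamma_G$, then a general $\lambda$ vanishes at none of the vectors $y-gx$. So the $\nu_\lambda$, which are forms of degree $|G|$, span a linear system without base points on $\mathbb P(V)\setminus\mathbb P(\Gamma_G)$. This variety has dimension at most $d-1$, so $d$ general members of the system have no common zero on it. Now apply Lemma \ref{additive}.
\end{proof}

\subsection{The construction}

Let $r$ and $d$ be as in Theorem \ref{main}. Let $e_1,\ldots,e_d$ be the standard basis of $\kk^d$. For $c\in\Fp^d$ and $x\in\kk^d$ we write $cx$ for the coordinatewise product.

\begin{Lemma}\label{generic}
There is a subspace $X\subseteq\kk^d$ of dimension $r$ with the following properties.
\begin{enumerate}
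\item[(i)] A nonzero vector in $X$ has at most $r-1$ zero coordinates.
\item[(ii)] If $c\in\Fp^d$, $x\in X$ and $cx\in X$, then $cx=ax$ for some $a\in\Fp$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Condition (i) says that all Pl\"ucker coordinates of $X$ are nonzero, so it holds on a nonempty open subset of the Grassmannian. Assume (i), and suppose that $c$ takes some value $a$ at least $r$ times. If $x,cx\in X$, then $cx-ax\in X$ has at least $r$ zero coordinates, so $cx=ax$. When $p=2$ every $c$ is of this kind, and we are done.

Otherwise $d=2r$, and it remains to treat those $c$ which take each value fewer than $r$ times. List the indices so that equal values of $c$ are consecutive, and pair the $i$th index with the $(i+r)$th. Then $c_s\neq c_t$ for each pair $\{s,t\}$. If $X$ is the span of the $r$ vectors $e_s+e_t$, the map
\[ X\to\kk^d/X,\qquad x\mapsto cx+X \]
is injective. Injectivity of this map is an open condition on $X$, and it implies (ii) for the given $c$. As there are finitely many $c$ and the Grassmannian is irreducible, all the conditions can be met at once.
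\end{proof}

Fix such an $X$ and put $Y=\kk^d/X$, so that $V=X\oplus Y$ has dimension $d$. Define
\[ g_c\in\Hom(X,Y),\quad g_c(x)=cx+X,\qquad G=\{g_c:c\in\Fp^d\}. \]
Let $u_s$ be the image of $e_s$ in $Y$, which is nonzero by (i). Then $g_s:=g_{e_s}$ is the transvection given by $x\mapsto x_su_s$. These transvections generate $G$, and they satisfy
\begin{equation}\label{relation}
g_1+g_2+\cdots+g_d=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $g_c=0$. Applying (ii) to a vector $x\in X$ with no zero coordinate shows that $c$ is constant. Hence $G\cong\Fp^d/\langle(1,\ldots,1)\rangle$ has order $p^{d-1}$. The kernels of the $g_s$ intersect in zero, so $V^G=Y$ and $\rk G=r$.

(a) The stabiliser of $(x,y)$ is $G_x=\{g\in G:gx=0\}$, so the proper isotropy subgroups are the $G_x$ with $x\neq0$. Fix $x\neq0$ and let $I=\{s:x_s=0\}$. By (i), $|I|\leq r-1$. If $g_cx=0$, then by (ii) we can subtract a constant from $c$ to arrange that $cx=0$, which means that $c$ is supported on $I$. Therefore
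\begin{equation}\label{isotropy}
G_x=\bigoplus_{s\in I}\Fp\,g_s.
\end{equation}
This proves that $G$ is a rigid reflection group.

By (i), the coordinates $x_s$ with $s\in I$ are linearly independent on $X$. The vectors $u_s$ with $s\in I$ are also independent, because a vector supported on $I$ has at least $d-r+1\geq r$ zero coordinates. So there are coordinates on $V$, including $x_s$ and $y_s$ for $s\in I$, in which $g_s$ adds $x_s$ to $y_s$ and fixes all the others. The invariants of $G_x$ are then generated by the polynomials $y_s^p-x_s^{p-1}y_s$ and the coordinates other than the $y_s$. They form a polynomial ring.

(b) The upper bound is Lemma \ref{upper}, applied with $Y\oplus\kk^n$ in place of $Y$. For the lower bound, observe from \eqref{isotropy} that an element $g$ of a proper isotropy subgroup can be written as $g_c$ where $c$ has at most $r-1$ nonzero entries. This $c$ is unique: two such vectors differ by a constant, and they have a common zero entry because $d>2(r-1)$. Put $\chi(g)=c_1$. By \eqref{isotropy}, $\chi$ restricts to a homomorphism on each proper isotropy subgroup, and these restrictions are compatible.

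Suppose that $\gamma(G,V\oplus\kk^n)\leq d+n+e$ with $0\leq e\leq r-3$. All isotropy subgroups of rank at most $e+2$ are then proper, and each $g_s$ lies in one of rank one. By Theorem \ref{relations} there is a homomorphism $G\to\kk$ sending $g_1$ to $1$ and $g_2,\ldots,g_d$ to $0$. This contradicts \eqref{relation}.
\end{proof}

\begin{eg}
Let $p=2$, $r=3$ and $d=5$, and let $\omega\in\kk$ satisfy $\omega^2+\omega+1=0$. The subspace
\[ X=\{(x_1,\ x_2,\ x_3,\ x_1+x_2+x_3,\ x_1+\omega x_2+\omega^2x_3)\} \]
satisfies (i), and hence (ii). The resulting group is
\[ G=\left\{\begin{pmatrix}c_1+c_4&c_2+c_4&c_3+c_4\\ c_1&\omega c_2&\omega^2c_3\end{pmatrix}:c_i\in\mathbb F_2\right\}\leq\Hom(\kk^3,\kk^2). \]
Its nonzero elements are the five transvections $g_s$ and the ten sums $g_s+g_t$. The kernel of $g_s+g_t$ is $\ker g_s\cap\ker g_t$, which confirms rigidity directly. Five invariants do not suffice to separate the orbits of this group on $\kk^5$.
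\end{eg}

\begin{rem}
The construction resembles that of the Godeaux--Serre varieties \cite{Serre}. The equations $z_s^p=x_s^{p-1}z_s$ define a complete intersection in $X\times\kk^d$, which maps onto $\Gamma_G$ by $(x,z)\mapsto(x,z+X)$. By Lemma \ref{generic}(ii), the fibres over points with $x\neq0$ are the orbits of the free action $z\mapsto z+ax$ of $\Fp$. This covering is what the relation \eqref{relation} detects.
\end{rem}

\begin{rem}
It is asserted in \cite[Theorem~4.3 and Corollary~4.4]{DJ} that for a rigid reflection group the intersection poset of $\cS_{G,V}$ is shellable, and that local cohomology with support in $\cS_{G,V}$ vanishes outside degree $d$. Our examples contradict both statements. Indeed $\cC_1(G)$ is connected and has dimension $r-1\geq2$, while $\widetilde H_1(\cC_1(G);\kk)\neq0$ by Lemma \ref{extension}. So the poset is not shellable, and there is local cohomology in degree $d+r-2$.

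The proof given there orders the components so that each meets some earlier one in codimension one. This does not ensure that its intersection with the union of all earlier components has pure codimension one. The results of \cite{DJ} which we use do not depend on these two statements.
\end{rem}

\section{The poset of flats}

In this section and the next, $G\leq\Hom(X,Y)$ is a block group. A {\it flat} is an intersection of kernels of elements of $G$. In particular $X$ is a flat. The map $U\mapsto G_U=\{g\in G:g|_U=0\}$ is an inclusion-reversing bijection from flats to isotropy subgroups, and $\rk G_U$ is the codimension of $U$ in $X$. We shall restate formality in terms of representations of the poset of flats. Similar methods are used for hyperplane arrangements in \cite{Yuzvinsky}.

A {\it diagram} $\Phi$ consists of an $\Fp$-vector space $\Phi(U)$ for each flat $U$, with linear maps $\Phi(U')\to\Phi(U)$ for $U\subseteq U'$ which are compatible with composition. Diagrams are the modules over the incidence algebra of the poset of flats. The indecomposable projective diagrams are the $\Pi_W$, one for each flat $W$, where $\Pi_W(U)=\Fp$ if $U\subseteq W$ and $\Pi_W(U)=0$ otherwise. We have $\Hom(\Pi_W,\Phi)=\Phi(W)$.

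For a flat $U$, let $h_a(U,\Phi)$ be the homology of the complex
\[ C_a(U,\Phi)=\bigoplus_{U=U_0\subsetneq U_1\subsetneq\cdots\subsetneq U_a}\Phi(U_a),\qquad a\geq0. \]
The differential is $\sum_{i=1}^a(-1)^i\partial_i$, where $\partial_i$ deletes $U_i$, and $\partial_a$ also applies the map $\Phi(U_a)\to\Phi(U_{a-1})$. The complex is an exact functor of $\Phi$ and commutes with direct sums.

If $U\subsetneq W$, then $C_\bullet(U,\Pi_W)$ is the shifted augmented chain complex of a poset with a largest element, so it is exact. If $U\not\subseteq W$ it is zero. Hence
\begin{equation}\label{projectives}
h_a(U,\Pi_W)=\begin{cases}\Fp&\text{if $U=W$ and $a=0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $Q$ be the diagram given by $Q(U)=G/G_U$.

\begin{Lemma}\label{formal}
The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is formal;
\item[(ii)] $h_a(U,Q)=0$ for all flats $U$ and all $a<\codim U$.
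\end{enumerate}
If they hold, then $Q$ has a finite projective resolution whose term in degree $a$ is a finite direct sum of diagrams $\Pi_W$ with $\codim W\leq a$.
\end{Lemma}

\begin{proof}
Let $\mathcal G$ be the diagram $U\mapsto G_U$, so that $C_\bullet(U,\mathcal G)$ is the complex \eqref{complex} for $H=G_U$. There is an exact sequence
\[ 0\to\mathcal G\to G\otimes\Pi_X\to Q\to0. \]
For $U\neq X$ it gives $h_a(U,Q)\cong h_{a-1}(U,\mathcal G)$, by \eqref{projectives}. For $U=X$ neither condition imposes anything. This proves the equivalence.

By \eqref{projectives}, the $h_a(W,-)$ are the left derived functors of $h_0(W,-)$, and $h_0(W,\Phi)$ is the component at $W$ of the quotient of $\Phi$ by its radical. So $\Pi_W$ occurs in degree $a$ of the minimal projective resolution of $Q$ with multiplicity $\dim h_a(W,Q)$. This is zero for large $a$, and under (ii) it is also zero for $a<\codim W$.
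\end{proof}

To relate $Q$ to the varieties $\cS_j$, we use the standard projective objects of generic representation theory \cite{Kuhn}.

\begin{prop}\label{necessary}
If $\kk[V\oplus\kk^n]^G$ contains a polynomial separating set, then $G$ is formal.
\end{prop}

\begin{proof}
For $j\geq0$ let $\Phi_j(U)$ be the $\Fp$-vector space with basis $(G/G_U)^j$. We claim that
\begin{equation}\label{phij}
h_a(U,\Phi_j)=0\qquad\text{for }a<\codim U.
\end{equation}
For $j=0$ we have $\Phi_0=\Pi_X$, so this follows from \eqref{projectives}. Let $j\geq1$. A basis vector of $C_a(U,\Phi_j)$ is a chain of flats together with a coset of $G_{U_a}^j$. This is the same as a coset of $G_U^j$ together with a chain of $a$ strictly smaller cosets inside it. Thus $C_\bullet(U,\Phi_j)$ is a direct sum of copies of the augmented chain complex of $\cC_j(G_U)$, shifted by one. So $h_a(U,\Phi_j)$ is a direct sum of copies of $\widetilde H_{a-1}(\cC_j(G_U);\Fp)$. Corollary \ref{vanishing}, applied to $V\oplus\kk^n$ with $e=0$, now gives \eqref{phij}.

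Consider functors from finite-dimensional $\Fp$-vector spaces to $\Fp$-vector spaces. Let $T_j(A)$ be the vector space with basis $A^j=\Hom(\Fp^j,A)$. By Yoneda's lemma every functor is a quotient of a direct sum of functors $T_j$. In particular the identity functor has a resolution by such direct sums. Evaluating this resolution on the spaces $Q(U)$ gives an exact sequence of diagrams
\[ \cdots\to\Psi_1\to\Psi_0\to Q\to0 \]
in which each $\Psi_i$ is a direct sum of diagrams $\Phi_j$.

Let $Q_i$ be the image of $\Psi_i$, so that $Q_0=Q$. For $a<\codim U$, the long exact sequences and \eqref{phij} give injections
\[ h_a(U,Q_0)\hookrightarrow h_{a-1}(U,Q_1)\hookrightarrow\cdots\hookrightarrow h_{-1}(U,Q_{a+1})=0. \]
Hence $G$ is formal, by Lemma \ref{formal}.
\end{proof}

\section{Constructing polynomial separating sets}

We now prove the converse of Proposition \ref{necessary}. Taking $p$th roots of functions does not affect which points they separate, so we are free to work over a perfect ring. The additive invariants then form a module over a skew Laurent polynomial ring, and we show that this module is stably free when $G$ is formal. The passage from diagrams to modules used below is an elementary case of the correspondence between $\Fp$-sheaves and Frobenius modules in \cite{BL}. We prove directly what we need.

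\subsection{Frobenius modules}

For a flat $U$, let $R_U$ be the ring of functions $f:U\to\kk$ such that $f^{p^s}$ is a polynomial for some $s$. Put $R=R_X$. Restriction $R\to R_U$ is surjective. For a closed set $Z\subseteq X$, let $I(Z)$ be its ideal in $R$. An ideal of $R$ is radical if and only if it is closed under $p$th roots. So sums of radical ideals are radical, and the Nullstellensatz gives
\begin{equation}\label{ideals}
I(Z)+I(Z')=I(Z\cap Z').
\end{equation}
We also have $I(Z)^2=I(Z)$, since $f=f^{1/p}f^{(p-1)/p}$.

Let $\Lambda=R[F,F^{-1}]$, with multiplication determined by $Fa=a^pF$ for $a\in R$. All $\Lambda$-modules are left modules. Each $R_U$ is a $\Lambda$-module, with $F$ acting as the $p$th power map.

We call a $\Lambda$-module {\it finitely resolved} if it has a finite resolution by finitely generated projective modules. If two terms of a short exact sequence are finitely resolved, then so is the third. Such modules have classes in $K_0(\Lambda)$, which are additive on short exact sequences. See \cite[Chapter~II, Section~7]{Weibel}.

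\begin{Lemma}\label{koszul}
For each flat $W$, the $\Lambda$-module $R_W$ is finitely resolved, has projective dimension at most $\codim W+1$, and has class zero in $K_0(\Lambda)$.
\end{Lemma}

\begin{proof}
Let $t_1,\ldots,t_c$ be independent linear forms defining $W$, and let $B=R/(t_1,\ldots,t_c)$. The ring $R$ is flat over $\kk[X]$, so the Koszul complex is a free resolution of $B$ of length $c$. As $\Lambda=\bigoplus_{i\in\mathbb Z}F^iR$ is a free right $R$-module, the module
\[ T=\Lambda\otimes_RB=\bigoplus_{i\in\mathbb Z}F^i\otimes B \]
has a resolution of length $c$ by finitely generated free $\Lambda$-modules.

Right multiplication by $F^{-1}$ induces the $\Lambda$-linear map $\theta:T\to T$ with $\theta(F^i\otimes b)=F^{i-1}\otimes b^p$. It suffices to show that
\[ 0\longrightarrow T\xrightarrow{\ 1-\theta\ }T\longrightarrow R_W\longrightarrow0 \]
is exact, where the last map sends $F^i\otimes b$ to $(b|_W)^{p^i}$. This map is surjective and kills the image of $1-\theta$. Considering the term with the largest $i$ shows that $1-\theta$ is injective. Modulo the image of $1-\theta$, every element of $T$ is congruent to a single term $F^i\otimes b$. If this term maps to zero, then $b^{p^s}=0$ in $B$ for some $s$, and the term is congruent to $F^{i-s}\otimes b^{p^s}=0$.
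\end{proof}

With the restriction maps, the modules $R_U$ form a diagram $\cR$. For any diagram $\Phi$, the space $\Hom(\Phi,\cR)$ is a $\Lambda$-module, and $\Hom(\Pi_W,\cR)=R_W$.

List the flats as $W_1,\ldots,W_t=X$ in order of non-decreasing dimension. Put $Z_i=W_1\cup\cdots\cup W_i$ and $Z_0=\emptyset$. Let $\cR_i(U)\subseteq R_U$ be the ideal of functions vanishing on $Z_i\cap U$. By \eqref{ideals} this is the image of $I(Z_i)$. We obtain a filtration by subdiagrams
\[ \cR=\cR_0\supseteq\cR_1\supseteq\cdots\supseteq\cR_t=0. \]
Write $J_i=\cR_{i-1}(W_i)$.

\begin{Lemma}\label{injective}
For every diagram $\Phi$, restriction to $W_i$ gives an isomorphism
\[ \Hom(\Phi,\cR_{i-1}/\cR_i)\cong\Hom_{\Fp}(\Phi(W_i),J_i). \]
Moreover, the diagram $\cR$ is injective.
\end{Lemma}

\begin{proof}
If $W_i\not\subseteq U$, then $W_i\cap U$ is a flat of smaller dimension than $W_i$. So it lies in $Z_{i-1}$, and $\cR_{i-1}(U)=\cR_i(U)$. If $W_i\subseteq U$, then restriction maps $\cR_{i-1}(U)$ onto $J_i$, because both are images of $I(Z_{i-1})$, and the kernel is $\cR_i(U)$.

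Thus $\cR_{i-1}/\cR_i$ takes the value $J_i$ on flats containing $W_i$, with identity maps between them, and the value zero elsewhere. The isomorphism follows. Its right hand side is an exact functor of $\Phi$, so $\cR_{i-1}/\cR_i$ is injective. Finally, an extension of injective objects is injective.
\end{proof}

\subsection{The module of additive invariants}

Let $y_1,\ldots,y_m$ be coordinates on $Y$. We identify the free module $\Lambda^m$ with the set of additive functions of the form
\[ f(x,y)=\sum_{i\in\mathbb Z}\sum_{j=1}^ma_{ij}(x)\,y_j^{p^i},\qquad a_{ij}\in R, \]
where the sum is finite and $F$ acts by $f\mapsto f^p$. For $g\in G$, the restriction of $x\mapsto f(x,gx)$ to a flat $U$ depends only on $g+G_U$, and is additive in $g$. This defines a $\Lambda$-linear map
\[ \varepsilon:\Lambda^m\to N:=\Hom(Q,\cR). \]
Its kernel $M$ consists of those $f\in\Lambda^m$ which vanish on $\Gamma_G$.

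\begin{Lemma}\label{surjective}
The map $\varepsilon$ is surjective.
\end{Lemma}

\begin{proof}
Fix $i$ and put $W=W_i$. Let $E=\Hom_{\Fp}(G/G_W,R_W)$, which is a $\Lambda$-module and is free of finite rank over $R_W$. Let $E'\subseteq E$ be the image of $\Lambda^m$ under $\varepsilon$ followed by restriction to $W$. We claim that $J_iE\subseteq E'$.

Let $x\in W\setminus Z_{i-1}$. If $g\notin G_W$, then $W\cap\ker g$ is a flat properly contained in $W$, so $gx\neq0$. Hence $g\mapsto gx$ identifies $G/G_W$ with a finite subgroup $A$ of $Y$, of order $p^l$ say. Choose $\lambda\in Y^*$ which is injective on $A$. The functions $\lambda,\lambda^p,\ldots,\lambda^{p^{l-1}}$ are linearly independent on $A$, since a nonzero polynomial of degree less than $p^l$ cannot have $p^l$ roots. So they span $\Hom_{\Fp}(A,\kk)$, which is the fibre of $E$ at $x$.

By Nakayama's lemma, the annihilator of the finitely generated $R_W$-module $E/E'$ has no zeros in $W\setminus Z_{i-1}$. Hence for each $a\in J_i$ some power $a^{p^s}$ annihilates $E/E'$. For $\phi\in E$ we then have
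\[ F^s(a\phi)=a^{p^s}F^s\phi\in E'. \]
As $E'$ is stable under $F^{-1}$, it follows that $a\phi\in E'$. This proves the claim.

Since $J_i^2=J_i$, we deduce that $\Hom_{\Fp}(Q(W),J_i)=J_iE=J_iE'$. This is the image of $I(Z_{i-1})\Lambda^m$, and $\varepsilon$ maps $I(Z_{i-1})\Lambda^m$ into $\Hom(Q,\cR_{i-1})$. By Lemma \ref{injective}, every element of $\Hom(Q,\cR_{i-1})$ is therefore congruent to an element of $\Hom(Q,\cR_i)$ modulo the image of $\varepsilon$. Apply this for $i=1,\ldots,t$ in turn.
\end{proof}

\begin{prop}\label{sufficient}
If $G$ is formal, then $\kk[V\oplus\kk^n]^G$ contains a polynomial separating set for some $n\geq0$.
\end{prop}

\begin{proof}
Apply $\Hom(-,\cR)$ to the resolution of $Q$ in Lemma \ref{formal}. By Lemma \ref{injective} the result is an exact sequence of $\Lambda$-modules
\[ 0\to N\to E^0\to E^1\to\cdots\to E^l\to0, \]
where $E^a$ is a finite direct sum of modules $R_W$ with $\codim W\leq a$. By Lemma \ref{koszul}, $N$ is finitely resolved and has class zero, and $\pd E^a\leq a+1$. Let $N^a$ be the kernel of the map leaving $E^a$. Then
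\[ \pd N^a\leq\max(\pd E^a,\ \pd N^{a+1}-1), \]
so $\pd N^a\leq a+1$ by descending induction. In particular $\pd N\leq1$.

By Lemma \ref{surjective} we have an exact sequence $0\to M\to\Lambda^m\to N\to0$. Hence $M$ is projective and finitely generated, and $[M]=[\Lambda^m]$ in $K_0(\Lambda)$. It follows that
\[ M\oplus\Lambda^n\cong\Lambda^{m+n} \]
for some $n$.

Regard $M\oplus\Lambda^n\subseteq\Lambda^m\oplus\Lambda^n$ as a set of additive functions on $X\oplus(Y\oplus\kk^n)$. It contains the coordinates on $\kk^n$ and, by \eqref{norm}, all the $\nu_\lambda$. By Lemma \ref{upper} its common zero set is $\Gamma_G\times\{0\}$. A $\Lambda$-basis $f_1,\ldots,f_{m+n}$ of $M\oplus\Lambda^n$ has the same common zero set. For large $s$ the functions $f_i^{p^s}$ are additive polynomials. By Lemma \ref{additive}, these and a basis of $X^*$ form a separating set of size $d+n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
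If (1) holds, then $G$ is generated by reflections by Proposition \ref{DJthm}. So in proving either implication we may use Lemma \ref{reduction}, which gives $\gamma(G,V\oplus\kk^n)=\gamma(P,V\oplus\kk^n)$ for all $n$. Now apply Propositions \ref{necessary} and \ref{sufficient} to $P$.
\end{proof}

\section{Groups of rank two}

A block group of rank at most two which is generated by reflections is formal, so Theorem \ref{stable} applies to it. In this section we show that no trivial summands are needed, by running a version of Euclid's algorithm on sets of points of the projective line. The use of $p$th powers to save equations is in the spirit of \cite{CN}.

Let $G\leq\Hom(X,Y)$ with $\dim X\leq2$ and $\dim Y=m$. We say that homogeneous additive polynomials $f_1,\ldots,f_m$ are {\it adapted} to a subgroup $H\leq G$ if their common zero set is $\Gamma_H$.

\begin{Lemma}\label{euclid}
Suppose that there is a list adapted to $H$, and let $g\in G$ have rank one. Then there is a list adapted to $H$ such that $f_j(x,gx)=0$ identically for all $j\geq2$.
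\end{Lemma}

\begin{proof}
Put $\sigma_j(x)=f_j(x,gx)$. Suppose that two of these forms are nonzero, say $\sigma_1$ and $\sigma_2$. It suffices to modify $f_1$ and $f_2$, keeping the list adapted, so that one of $\sigma_1,\sigma_2$ becomes zero. Let $Z_1,Z_2\subseteq\mathbb P(X)$ be their zero sets, which are finite. We use induction on $t=|Z_2\setminus Z_1|$.

Let $\tau$ be any form of degree $p^a\deg f_1$ such that $\tau-\sigma_1^{p^a}$ vanishes on $Z_2$. For large $b$ there is a form $h$ with $(\tau-\sigma_1^{p^a})^{p^b}=h\sigma_2$. Replacing $f_1$ by
\[ f_1^{p^{a+b}}+hf_2 \]
gives another adapted list, in which $\sigma_1$ has become $\tau^{p^b}$. If $t=0$ we can take $\tau=0$, and we are done.

Suppose $t\geq1$. Then $\dim X=2$, and $Z_1\cap Z_2$ is nonempty because it contains the point $\ker g$. For large $a$ we may therefore choose a form $w$ of degree $p^a\deg f_1-t+1$ whose zero set is exactly $Z_1\cap Z_2$. By interpolation there is a form $u$ of degree $t-1$ such that $uw-\sigma_1^{p^a}$ vanishes at the $t$ points of $Z_2\setminus Z_1$. It is nonzero, because $\sigma_1$ does not vanish at these points.

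Take $\tau=uw$. The new $\sigma_1$ is nonzero and has at most $t-1$ zeros outside $Z_2$. Exchange $f_1$ and $f_2$, and apply the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
By Lemma \ref{reduction} we may assume that $G=P\leq\Hom(X,Y)$ is generated by elements of rank one, with $Y=V^G$. If $\dim Y=1$, then a single polynomial $\nu_\lambda$ has zero set $\Gamma_G$, and Lemma \ref{additive} gives the result.

Suppose $\dim X\leq2$. The coordinates on $Y$ are adapted to the trivial subgroup. Given a list adapted to $H$ and an element $g$ of rank one, choose the list as in Lemma \ref{euclid}, and replace $f_1$ by
\[ f_1^p-\sigma_1^{p-1}f_1=\prod_{a\in\Fp}(f_1-a\sigma_1). \]
The new list is homogeneous and additive. It vanishes at $(x,y)$ if and only if the old list vanishes at $(x,y-agx)$ for some $a\in\Fp$. So it is adapted to $H+\Fp g$. Repeating this, we reach a list adapted to $G$, and Lemma \ref{additive} gives a separating set of size $\dim X+m=d$.

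Finally, if $d\leq4$ then $\dim X\leq2$ or $\dim Y\leq1$. Together with Proposition \ref{DJthm}, this proves the last assertion.
\end{proof}

\end{document}
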